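\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\title[Buds of Power Towers]{Buds of Power Towers:\\
Purely Inseparable Galois Theory\\
Order by Order and without Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\const}{const}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
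\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Grabowski showed that, on a field $K$ of characteristic $p$ with $[K:K^p]<\infty$, subalgebras of differential operators correspond to power towers of subfields. We prove this correspondence for every field of characteristic $p$. The only condition is that the subalgebra be closed in each order.

We deduce it from a finer theorem. For each $m$, we classify the \textbf{buds} of order $m$: spaces of operators of order at most $m$ that are stable under the compositions of total order at most $m$. Obstructions to prolonging a bud occur exactly in the orders $p^a$ and $p^a+p^b$.

The same proof gives a correspondence on an arbitrary $\Fp$-scheme, for subalgebras whose symbols are subbundles of finite rank. Finally, we show that ``finite rank'' cannot be dropped there, even on a two-dimensional regular local ring.
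\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Galois theory trades subfields for algebraic objects acting on the field. In characteristic $p>0$, automorphisms are not enough, since a purely inseparable extension has only the identity. Derivations are not enough either, since they see a subfield only modulo $p$-th powers. Differential operators of higher order see much more, and Grabowski \cite{Gr} identified what they see.

\begin{defin}[Power Tower, \cite{Gr}]
A \textbf{power tower} on a field $K$ of characteristic $p$ is a sequence of subfields $W_0,W_1,\ldots$ with $W_j=W_i\cdot K^{p^j}$ whenever $j\le i$.
\end{defin}

The main theorem of \cite{Gr} assumes $[K:K^p]<\infty$. It matches power towers with subalgebras $K\subset\D\subset\Diff(K)$, and with certain sequences of $p$-Lie algebras called Jacobson sequences. By saturation, it extends to normal varieties over perfect fields.

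Our first goal is to remove the hypothesis on $K$. Our second goal is to find out how much of the ring structure of $\D$ is needed to produce a given member of the tower. We reach both through the following notion, named after Lazard's truncated formal group laws \cite{La}.

\begin{defin}[Bud]
Let $A$ be a ring and $1\le m\le\infty$. An \textbf{$m$-bud} on $A$ is an additive group $A\subset\M\subset\Diff^{\le m}(A)$ such that
\[
\M^{\le a}\circ\M^{\le b}\subset\M\quad\text{whenever } a+b\le m,
\]
where $\M^{\le a}=\M\cap\Diff^{\le a}(A)$. An $\infty$-bud is a \textbf{subalgebra}. A bud is \textbf{closed} if $\M^{\le a}$ is closed in the topology of pointwise convergence for every finite $a$.
\end{defin}

On a field with $[K:K^p]<\infty$, every bud is closed.

\subsection{A Brief Literature Overview}
\begin{enumerate}
\item Jacobson \cite{Ja} treated finite extensions of exponent one. Infinite extensions of exponent one were treated by Gerstenhaber \cite{Ge}, Ponomarenko \cite{Po}, and Ojanguren and Sridharan \cite{OS}, using closed $p$-Lie algebras.
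\item For a fixed extension of finite exponent, possibly of infinite degree, intermediate fields correspond to closed subrings of differential operators; see Nakai, Kosaki and Ishibashi \cite{NKI} and Mordeson and Vinograde \cite{MV}. There the whole subring is assumed closed. We ask for closedness only one order at a time, and we do not bound the exponent.
\item Yuan \cite{Yu} and Ekedahl \cite{Ek} carried exponent one over to rings and to varieties, and Ekedahl introduced foliations of higher height. Del Buey de Andr\'es and Sulca \cite{BS} proved a Jacobson--Bourbaki correspondence for finite projective ring extensions that are homeomorphisms on spectra.
\item Brantner and Waldron \cite{BW} and Bavula \cite{Ba} gave other Galois theories for finite extensions. Brantner, Magidson and Nuiten \cite{BMN} integrate derived foliations to formal stacks.
\item The closest work is \cite[Sections 4.2 and 5.2]{Gr}. Power towers, Jacobson sequences, and the restriction of operators down a tower (``unpacking'') all come from there.
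\end{enumerate}
The proof in \cite{Gr} applies the Jacobson--Bourbaki theorem to finite-dimensional rings of operators. A bud is not a ring, so we argue differently. We know of no earlier classification of buds, even on function fields.

\subsection{The Basic Example}
\begin{example}
Let $K=\Fp(x,y)$, $u=x^p$, $W=\Fp(u,y)$, and $f\in K$. The operators
\[
1,\ \partial_x,\ \ldots,\ \partial_x^{p-1},\qquad H=\tfrac{1}{p!}\partial_x^{p}+f\partial_y
\]
span a $p$-bud, and $H$ restricts to the derivation $e=\partial_u+f\partial_y\colon W\to K$.

In order $p+1$ we may form $[\partial_x,H]=\partial_x(f)\partial_y$. So the bud can be prolonged only if $f\in W$. If $f\in W$, then Theorem \ref{buds} shows that it prolongs uniquely up to order $p^2-1$. In order $p^2$ we may form $H^p$, and a second condition appears: $e^p=0$. If it holds, the bud comes from the tower $K\supset W\supset\ker e$.

Thus $f=x$ stops at order $p$, $f=y$ stops at order $p^2-1$, and $f=0$ never stops.
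\end{example}

\subsection{Galois Theory on Arbitrary Fields}
For a set $S$ of operators, $\const(S)$ denotes the ring of functions commuting with all of $S$.

\begin{thm}[Correspondence for All Fields]\label{fields}
Let $K$ be any field of characteristic $p$. The following data are in natural bijection.
\begin{enumerate}
\item Power towers $W_\bullet$ on $K$.
\item Closed Jacobson sequences $\F_1,\F_2,\ldots$. Here $W_0=K$, each $\F_{n+1}\subset\Der(W_n)$ is a closed $W_n$-subspace stable under brackets and $p$-th powers, $W_{n+1}=\Ann(\F_{n+1})$ is its common kernel, and $\F_{n+1}\cap\Der_{W_{n-1}^p}(W_n)=0$ for $n\ge1$.
\item Closed subalgebras $\D\subset\Diff(K)$.
\end{enumerate}
The bijections are given by
\[
\D=\bigcup_n\Diff_{W_n}(K),\qquad W_n=\const(\D^{<p^n}),\qquad
\F_{n+1}=\Der_{W_{n+1}}(W_n)=\D|_{W_n}\cap\Der(W_n).
\]
\end{thm}

Closedness is necessary whenever $[K:K^p]=\infty$, by Remark \ref{closedneeded}. The next theorem is the correspondence in each finite order. For $p^n\le m<p^{n+1}$, put
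\[
j(m)=\#\{l:\ 0\le l<n,\ p^n+p^l\le m\}.
\]

\begin{thm}[Correspondence in Finite Order]\label{buds}
Let $K$ be any field of characteristic $p$. Let $p^n\le m<p^{n+1}$ and $j=j(m)$. Closed $m$-buds on $K$ are in bijection with pairs $(W,\F)$ such that:
\begin{enumerate}
\item $W$ is a subfield with $K^{p^n}\subset W\subset K$; we put $W_j=W\cdot K^{p^j}$;
\item $\F\subset\Der(W,W_j)$ is a closed $W_j$-subspace, no nonzero member of which kills $K^{p^n}$;
\item if $m\ge2p^n$, in which case $W_j=W$, then $\F$ is stable under brackets.
\end{enumerate}
The pair of $\M$ is $W=\const(\M^{<p^n})$, $\F=\M|_W\cap\Der(W,W_j)$. Moreover, $\M^{<p^n}=\Diff_W^{<p^n}(K)$.
\end{thm}

So compositions of order at most $p^n$ already produce the $n$-th member of a power tower, whatever the size of $K$. This bound is optimal, and we can locate all the obstructions.

\begin{cor}[Critical Orders]\label{critical}
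Let $m\ge2$. If $m$ is neither a power of $p$ nor a sum of two powers of $p$, then on every field of characteristic $p$ each closed $(m-1)$-bud prolongs uniquely to a closed $m$-bud. For each remaining $m$, some $(m-1)$-bud on $\Fp(x_1,x_2,y)$ has no prolongation.
\end{cor}

\subsection{Galois Theory on Arbitrary Schemes}
Let $X$ be a scheme over $\Fp$, with absolute Frobenius $F$. An operator $D$ of order at most $p^l$ has a \textbf{symbol}
\[
\sigma_l(D)\colon F^{l*}\Omega_X\to\cO_X,\qquad F^{l*}da\mapsto[D,a^{p^l}].
\]
A sheaf of subalgebras $\cO_X\subset\D\subset\Diff(X)$ has \textbf{split symbols of finite rank} if, for every $l$, the sheaf $\sigma_l(\D^{\le p^l})$ is the dual of a finite locally free quotient of $F^{l*}\Omega_X$.

\begin{thm}[Correspondence for All Schemes]\label{schemes}
Let $X$ be any scheme over $\Fp$. The formulas of Theorem \ref{fields} give a bijection between:
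\begin{enumerate}
\item chains of sheaves of rings $\cO_X=\B_0\supset\B_1\supset\cdots$ such that $\B_n^p\subset\B_{n+1}$, and $\B_n$ locally has a finite $p$-basis over $\B_{n+1}$ made of $p^n$-th powers of functions on $X$;
\item sheaves of subalgebras of $\Diff(X)$ with split symbols of finite rank.
\end{enumerate}
\end{thm}

Here $X$ need not be normal, reduced or Noetherian. We also extend the saturated correspondence of \cite{Gr} and determine its range (Proposition \ref{saturated}).

Theorem \ref{fields} allows any rank, and Theorem \ref{schemes} allows any scheme. One would like to have both at once, with projective quotients of any rank in place of finite locally free ones. This is false.

\begin{thm}[Failure in Infinite Rank]\label{counter}
For every $p$, there are a field $k$ and a subring $A^p\subset B\subset A=k[s,t]_{(s,t)}$ with the following properties. The closed subalgebra $\D=\Diff_B(A)$ has $\const(\D^{<p})=B$, and each $\sigma_l(\D^{\le p^l})$ is the dual of a free quotient of $F^{l*}\Omega_A$. Yet $A$ is not flat over $B$.
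\end{thm}

What survives on every ring and in every rank is a correspondence for objects admitting coordinates, which we call \emph{framed}. This is the content of Theorems \ref{ringbuds} and \ref{ringtowers}, from which the three correspondences above follow.

\subsubsection*{Conventions}
Rings of functions are commutative $\Fp$-algebras. Derivations, differential operators and tensor products are over $\Fp$ unless a base is shown. A function is identified with the operator of multiplication by it. Multi-indices have finite support, and are \emph{reduced} if all entries are less than $p$. A \emph{$p$-basis} of $B$ over $B'\supset B^p$ is a family whose reduced monomials form a $B'$-basis of $B$.

\subsubsection*{Structure of the paper}
Section 2 proves two tools. Section 3 develops the theory on rings. Section 4 specializes it to fields. Section 5 treats schemes and the counterexample.

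\section{Preliminaries}

\subsection{Differential Operators}
Let $B\subset A$ be rings and $\psi\colon B\to A$ an additive map. For $b\in B$, put $\Delta_b\psi=[\psi,b]=\psi\circ b-b\psi$. The operations $\Delta_b$ commute. The map $\psi$ has order at most $m$ if any $m+1$ of them kill it, and negative order means $\psi=0$.

We also view $\psi$ as the $A$-linear form $a\otimes b\mapsto a\psi(b)$ on $A\otimes B$. Then $\Delta_b$ is precomposition with multiplication by $\tau(b)=1\otimes b-b\otimes1$. So $\psi$ has order at most $m$ exactly when it kills the $(m+1)$-st power of $\ker(A\otimes B\to A)$. As $\tau(a^{p^l})=\tau(a)^{p^l}$, we have
\begin{equation}\label{drop}
[\Diff^{\le m}(A),A^{p^l}]\subset\Diff^{\le m-p^l}(A).
\end{equation}
In particular, operators of order less than $p^l$ are $A^{p^l}$-linear.

Spaces of maps carry the topology of pointwise convergence, with $A$ discrete. The maps of order at most $m$ form a closed set. A family $(\psi_i)$ is \emph{summable} if each element of $B$ is killed by all but finitely many $\psi_i$. Then $\sum\phi_i\circ\psi_i$ converges for any additive maps $\phi_i$. We write $\prod A\psi_i$ for the set of all sums $\sum c_i\psi_i$ with $c_i\in A$.

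\subsection{Tool: Commuting Derivations}
The following lemma is the classical mechanism of exponent one; compare \cite{Ge,OS,Yu}.

\begin{lemma}\label{expone}
Let $(e_i)$ be a summable family of commuting derivations of $B$. Then the $e^\gamma$, for $\gamma$ reduced, form a summable family.

Suppose also that $e_i^p=0$, and that $e_i(y_{i'})=\delta_{ii'}$ for some elements $y_i\in B$. Then $(y_i)$ is a $p$-basis of $B$ over $B'=\bigcap\ker e_i$. Every $B'$-linear map $\psi\colon B\to A$ is a sum $\sum c_\gamma e^\gamma$ over reduced $\gamma$, with $c_\gamma\in A$.
\end{lemma}

\begin{proof}
Let $\Gamma(b)$ be the set of reduced $\gamma$ with $e^\gamma b\ne0$. It is closed under decreasing $\gamma$. Its members are supported on the finite set $\{i:e_ib\ne0\}$, so it is finite.

Now assume the further hypotheses. If $\gamma$ is maximal in $\Gamma(b)$, then $e^\gamma b\in B'$, and
\[
\Gamma\bigl(b-y^\gamma e^\gamma(b)/\gamma!\bigr)\subset\Gamma(b)\setminus\{\gamma\}.
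\]
By induction, the reduced monomials span $B$ over $B'$. To see that they are independent, apply $e^\gamma$ to a relation, with $\gamma$ maximal among the exponents occurring in it. Finally, $\psi=\sum(\Delta_y^\gamma\psi)(1)\,e^\gamma/\gamma!$, as one checks on $y^\alpha$ by expanding $1\otimes y^\alpha=(y\otimes1+\tau(y))^\alpha$.
\end{proof}

\subsection{Tool: Taylor Formulas along a Tower}

\begin{defin}[Framed Tower]
A finite or infinite chain of rings $A=B_0\supset B_1\supset\cdots$ is a \textbf{framed tower} if, at each step, $B_l^p\subset B_{l+1}$ and $B_l$ has a $p$-basis over $B_{l+1}$ contained in $A^{p^l}$.
\end{defin}

In a framed tower, $B_l=B_n[A^{p^l}]$ for $l\le n$. So $B_n$ determines the earlier members, and we call it a \emph{framed subring of exponent at most $n$}.

Fix such a subring $B=B_n$. Fix the $p$-bases $(z_\lambda)_{\lambda\in\Lambda_l}$ of $B_l$ over $B_{l+1}$ for $l<n$, and let $\Lambda$ be the disjoint union of the $\Lambda_l$. The reduced monomials $z^\alpha$ form a $B$-basis of $A$. We give $\lambda\in\Lambda_l$ the weight $p^l$, and write $\|\alpha\|$ for the weighted degree of $\alpha$. For $\beta$ reduced and $\psi\colon B\to A$ additive, define operators on $A$ by
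\[
\partial^{[\beta]}(z^\alpha b)=\tbinom{\alpha}{\beta}z^{\alpha-\beta}b,\qquad
\widetilde\psi(z^\alpha b)=z^\alpha\psi(b)\qquad(b\in B).
\]
The $\partial^{[\beta]}$ are $B$-linear and summable. We write $\partial_\lambda$ when $\beta$ is the unit vector $1_\lambda$. The common kernel of the $\partial_\lambda$ with $\lambda\in\Lambda_0\cup\dots\cup\Lambda_{j-1}$ is $B_j$.

Part (2) below is a variant of the extension of operators in \cite{BS}, which goes back to Sancho de Salas.

\begin{lemma}\label{taylor}
\leavevmode
\begin{enumerate}
\item The operator $\partial^{[\beta]}$ has order at most $\|\beta\|$.
\item Let $e\colon B\to A$ be a derivation. Then $[\widetilde e,b]=e(b)$ for $b\in B$, and $\widetilde e$ has order at most $p^n$. If $e$ kills $A^{p^n}$, then $\widetilde e$ has order less than $p^n$.
\item For every additive $D\colon A\to A$, with sums over reduced $\beta$,
\begin{align}
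\widetilde{D|_B}&=\sum(-1)^{|\beta|}(\Delta_z^\beta D)\circ\partial^{[\beta]},\label{T1}\\
D&=\sum\widetilde{(\Delta_z^\beta D)|_B}\circ\partial^{[\beta]}.\label{T2}
\end{align}
If $D$ has order at most $a$, then so does $\widetilde{D|_B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P_l=A\otimes B_l$ and $\zeta_\lambda=\tau(z_\lambda)$. Let $J$ be the kernel of the multiplication map $P_0\to A$, and $\mathfrak j=J\cap P_n$. The reduced monomials $\zeta^\beta$ form a $P_n$-basis of $P_0$. Define
\[
G^s=\sum_{\|\beta\|+p^nr\ge s}\zeta^\beta\,\mathfrak j^r,\qquad\text{so that } G^1=J.
\]
We claim that $G$ induces a multiplicative filtration on each $P_l$. This is clear for $l=n$, and we descend on $l$. We have
\[
G^s\cap P_l=\bigoplus_\beta\zeta^\beta\bigl(G^{s-\|\beta\|}\cap P_{l+1}\bigr),
\]
with $\beta$ reduced and supported on $\Lambda_l$. Multiply two such terms. Whenever the exponent of some $\zeta_\lambda$ reaches $p$, replace $\zeta_\lambda^p$ by $\tau(z_\lambda^p)\in J\cap P_{l+1}\subset G^{p^{l+1}}$. No weight is lost, which proves the claim. Hence $J^s\subset G^s$.

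Expanding $1\otimes z^\alpha=(z\otimes1+\zeta)^\alpha$ describes our operators as forms on $P_0$. The form $\partial^{[\beta]}$ takes the coefficient of $\zeta^\beta$ and reduces it modulo $\mathfrak j$. The form $\widetilde\psi$ applies $\psi$ to the coefficient of $\zeta^0$. So $\partial^{[\beta]}$ kills $G^{\|\beta\|+1}$, and $\widetilde e$ kills $G^{p^n+1}$. This gives (1) and the first order bound in (2). The identity $[\widetilde e,b]=e(b)$ is Leibniz's rule.

Suppose that $e$ kills $A^{p^n}$. If $n=0$, then $e=0$. Otherwise $e$ kills $z_\lambda^p$ for $\lambda\in\Lambda_{n-1}$. So it extends to a derivation $e'$ of $B_{n-1}=B[Z_\lambda]/(Z_\lambda^p-z_\lambda^p)$ into $A$ that kills these $z_\lambda$. Then $\widetilde e$ is the extension of $e'$ along the shorter tower, and has order at most $p^{n-1}$.

Evaluated on $z^\alpha b$, formulas \eqref{T1} and \eqref{T2} result from applying $D$ to the binomial expansions of
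\[
z^\alpha\otimes b=(1\otimes z-\zeta)^\alpha(1\otimes b),\qquad
1\otimes z^\alpha b=(z\otimes1+\zeta)^\alpha(1\otimes b).
\]
By \eqref{drop}, $\Delta_z^\beta$ lowers the order by at least $\|\beta\|$. So the last assertion follows from (1) and \eqref{T1}.
\end{proof}

\section{Power Towers on Rings}
Throughout this section, $A$ is an arbitrary ring.

\subsection{Basic Theory}

\begin{defin}[Framed Bud]
Let $\M$ be an $m$-bud and $p^l\le m$. A \textbf{frame of order $p^l$} consists of a summable family $(D_i)$ in $\M^{\le p^l}$ and elements $y_i\in A^{p^l}$ such that:
\begin{itemize}
\item $[D_i,y_{i'}]=\delta_{ii'}$;
\item every operator in $\M^{\le p^l}$ that commutes with all $y_i$ commutes with $A^{p^l}$.
\end{itemize}
The bud is \textbf{framed} if it has frames of all orders $p^l\le m$, and either $\M$ is closed or all these frames are finite.
\end{defin}

We will see that a framed bud is closed in both cases.

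\begin{lemma}\label{standard}
Let $B$ be a framed subring of exponent at most $n$. Then $\const(\Diff_B^{<p^n}(A))=B$. For $l<n$, the family $(\partial_\lambda,z_\lambda)_{\lambda\in\Lambda_l}$ is a frame of order $p^l$ for $\Diff_B(A)$.
\end{lemma}

\begin{proof}
Each $\partial_\lambda$ has order less than $p^n$, and a function commuting with $\partial_\lambda$ is killed by it. This gives the first claim. For $\lambda,\mu\in\Lambda_l$, the commutator $[\partial_\lambda,z_\mu]$ is a function by \eqref{drop}, and it equals $\partial_\lambda(z_\mu)=\delta_{\lambda\mu}$. A $B$-linear operator of order at most $p^l$ is linear over $B[A^{p^{l+1}}]=B_{l+1}$. If it also commutes with the $z_\mu$, it is linear over $B_l\supset A^{p^l}$.
\end{proof}

\begin{defin}[Admissible Pair]
Let $B$ be a framed subring of exponent at most $n$, and let $j\le n$. A module $\F\subset\Der(B,B_j)$ is \textbf{framed} if $\F=\prod B_je_i$, where $(e_i)$ is summable and $e_i(y_{i'})=\delta_{ii'}$ for some $y_i\in A^{p^n}$.

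For $p^n\le m<p^{n+1}$, the pair $(B,\F)$ is \textbf{$m$-admissible} if $\F\subset\Der(B,B_{j(m)})$ is framed and, when $m\ge2p^n$, stable under brackets.
\end{defin}

A member of $\F$ is determined by its values on the $y_i$. So, when $j=n$, stability under brackets means that the $e_i$ commute, and stability under $p$-th powers forces $e_i^p=0$.

Let $(e_i,y_i)$ be as above. If $r\le1$, or if the $e_i$ are commuting derivations of $B$, put
\[
U_r=\Bigl\{\sum c_\gamma e^\gamma:\ c_\gamma\in A,\ \gamma\text{ reduced},\ |\gamma|\le r\Bigr\},
\]
where $e^0$ is the inclusion $B\to A$. Since $[e^\gamma,y_i]=\gamma_ie^{\gamma-1_i}$, the coefficients of $\psi=\sum c_\gamma e^\gamma$ are
\begin{equation}\label{coef}
c_\gamma=(\Delta_y^\gamma\psi)(1)/\gamma!.
\end{equation}
Thus $U_r$ is closed. Combining \eqref{coef} with \eqref{drop}, we get
\begin{equation}\label{bound}
D\in\Diff^{\le a}(A),\quad D|_B=\sum c_\gamma e^\gamma
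\quad\Longrightarrow\quad c_\gamma=0\ \text{ for }|\gamma|>a/p^n.
\end{equation}

In the commuting case, Leibniz's rule gives $U_r\circ b\subset U_r$ for $b\in B$. Hence $U_r\circ\F\subset U_{r+1}$ when $r+1<p$. It follows, in all cases with $r<p$, that $U_r$ is the closure of the $A$-span of the composites of at most $r$ members of $\F$. In particular, it depends only on $\F$.

\subsection{Unpacking a Bud}
The next lemma is the heart of the paper. It builds one new step of a tower without leaving order $m$.

\begin{lemma}\label{floor}
Let $\M$ be a framed $m$-bud, with $p^n\le m<\infty$. Let $B_0\supset\dots\supset B_n=B$ be a framed tower whose $p$-bases are the functions in the frames of $\M$ of orders less than $p^n$. Assume that
\begin{equation}\label{hyp}
\Diff_B^{\le m}(A)\subset\M\qquad\text{and}\qquad\M^{<p^n}\subset\Diff_B(A).
\end{equation}
Let $(D_i,y_i)$ be the frame of order $p^n$. Put $N=\M|_B$ and $r=\lfloor m/p^n\rfloor$.
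\begin{enumerate}
\item We have $N=\{\psi:\widetilde\psi\in\M\}$. An operator $D\in\Diff^{\le m}(A)$ lies in $\M$ if and only if $(D\circ c)|_B\in N$ for all $c\in A$.
\item The formula $e_i(b)=[D_i,b]$ defines summable derivations $B\to A$ with $e_i(y_{i'})=\delta_{ii'}$, and $N\cap\Der(B,A)=\prod Ae_i$.
\item If $l<n$ and $p^n+p^l\le m$, then $e_i(B)\subset B_{l+1}$. If $m\ge2p^n$, the $e_i$ are commuting derivations of $B$. If $m\ge p^{n+1}$, then also $e_i^p=0$.
\item We have $U_r\subset N$. If $D\in\M^{\le a}$ with $a\le m$ and $a<p^{n+1}$, then $D|_B\in U_{\lfloor a/p^n\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All sums below are indexed by frames, or by reduced multi-indices on them. So either they are finite, or $\M$ is closed. In both cases, such a sum of members of $\M$ lies in $\M$. Note also that $\M$ is an $A$-bimodule.

(1) Let $D\in\M$. The term of index $\beta$ in \eqref{T1} vanishes if $\|\beta\|>m$. Otherwise it lies in $\M^{\le m-\|\beta\|}\circ\M^{\le\|\beta\|}$, by Lemma \ref{taylor}(1) and \eqref{hyp}. Hence $\widetilde{D|_B}\in\M$, which describes $N$. In particular, $N$ is also stable under the sums in question.

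Now let $D\in\Diff^{\le m}(A)$ satisfy $(Dc)|_B\in N$ for all $c$. Then $(\Delta_z^\beta D)|_B\in N$. Its extension lies in $\M$, and has order at most $m-\|\beta\|$ by Lemma \ref{taylor}(3). So $D\in\M$ by \eqref{T2}. The converse is clear.

(2) For $b\in B$ and $c\in A$, we have $[[D_i,b],c]=[[D_i,c],b]=0$ by \eqref{hyp}. So $[D_i,b]$ is a function, and $e_i=(D_i-D_i(1))|_B$ is a derivation in $N$. The $e_i$ are summable and dual to the $y_i$, and $\prod Ae_i\subset N$.

It remains to show that a derivation $e\in N$ killing all $y_i$ is zero. By (1) and Lemma \ref{taylor}(2), $\widetilde e$ lies in $\M^{\le p^n}$ and commutes with the $y_i$. By the definition of a frame, it commutes with $A^{p^n}$, so $e$ kills $A^{p^n}$. By Lemma \ref{taylor}(2) again, $\widetilde e\in\M^{<p^n}$. Hence $\widetilde e$ is $B$-linear, and $e=0$.

(3) Let $\lambda\in\Lambda_0\cup\dots\cup\Lambda_l$ with $p^n+p^l\le m$. Then $\partial_\lambda\widetilde e_i\in\M$. Its restriction $\partial_\lambda\circ e_i$ is a derivation, because $\partial_\lambda$ is $B$-linear. It kills every $y_{i'}$, so it vanishes by (2). Thus $e_i(B)\subset B_{l+1}$.

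If $m\ge2p^n$, it follows that $e_i(B)\subset B$. Then $[e_i,e_{i'}]$ is the restriction of $[\widetilde e_i,\widetilde e_{i'}]\in\M$, and it kills all the $y$'s. So it vanishes. If $m\ge p^{n+1}$, the same argument applies to $e_i^p$.

(4) For $|\gamma|\le r$, the operator $\prod\widetilde e_i^{\,\gamma_i}$ lies in $\M$ and restricts to $e^\gamma$. So $U_r\subset N$.

Let $D\in\M^{\le a}$ and $r'=\lfloor a/p^n\rfloor<p$. Every multi-index with $|\gamma|\le r'$ is reduced. Put
\[
\psi=D|_B-\sum_{|\gamma|\le r'}(\Delta_y^\gamma D)(1)\,e^\gamma/\gamma!\ \in N.
\]
Then $(\Delta_y^\gamma\psi)(1)=0$ for $|\gamma|\le r'$ by \eqref{coef}, and $\Delta_y^\gamma\psi=0$ for $|\gamma|>r'$ by \eqref{drop}.

Suppose that $\psi\ne0$. Choose $\gamma$ with $\chi=\Delta_y^\gamma\psi\ne0$ and $|\gamma|$ maximal. Then $\chi\in N$ commutes with all $y_i$. Its order is finite, and it is positive because $\chi(1)=0$. Taking commutators with elements of $B$, we reach some $\chi'\in N$ of order exactly one that commutes with all $y_i$. Then $\chi'-\chi'(1)$ is a nonzero derivation in $N$ that kills all $y_i$. This contradicts (2).
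\end{proof}

\begin{prop}[Integration]\label{integration}
Let $\M$ be a framed $m$-bud with frames $(D_{l,i},y_{l,i})_i$ of order $p^l$, and let $p^n\le m<\infty$. Then
\[
B_0=A,\qquad B_{l+1}=\{b\in B_l:\ [D_{l,i},b]=0\text{ for all }i\}\quad(l<n)
\]
is a framed tower with $p$-bases $(y_{l,i})_i$, and $B=B_n$ satisfies \eqref{hyp}. In particular, $\M^{<p^n}=\Diff^{<p^n}_{B}(A)$ and $B=\const(\M^{<p^n})$.
\end{prop}

\begin{proof}
The case $n=0$ is trivial. Assume the result for $n$, and let $m\ge p^{n+1}$. By Lemmas \ref{floor}(3) and \ref{expone}, the $y_{n,i}$ form a $p$-basis of $B=B_n$ over $B_{n+1}=\bigcap\ker e_i$.

Let $D\in\Diff^{\le m}_{B_{n+1}}(A)$ and $c\in A$. By Lemma \ref{expone}, $(Dc)|_B$ is a sum $\sum c_\gamma e^\gamma$. By \eqref{bound}, it lies in $U_r\subset N$. So $D\in\M$ by Lemma \ref{floor}(1).

Next, let $D\in\M^{<p^{n+1}}$. By Lemma \ref{floor}(4), each $(Dc)|_B$ lies in $U_{p-1}$, and so is $B_{n+1}$-linear. Hence $D$ is $B_{n+1}$-linear. This completes the induction. The last assertion follows from Lemma \ref{standard}.
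\end{proof}

\subsection{Galois-Type Correspondence for Buds}

\begin{thm}\label{ringbuds}
Let $p^n\le m<p^{n+1}$, $j=j(m)$ and $r=\lfloor m/p^n\rfloor$. Framed $m$-buds on $A$ are in bijection with $m$-admissible pairs. The two directions are
\begin{align*}
\M&\mapsto\bigl(B=\const(\M^{<p^n}),\ \F=\M|_B\cap\Der(B,B_j)\bigr),\\
(B,\F)&\mapsto\M(B,\F)=\{D\in\Diff^{\le m}(A):\ (D\circ c)|_B\in U_r\text{ for all }c\in A\}.
\end{align*}
\end{thm}

\begin{proof}
Let $\M$ be framed. By Proposition \ref{integration}, Lemma \ref{floor} applies. Parts (2) and (3) show that $\F=\prod B_je_i$ and that $(B,\F)$ is admissible. Part (4) gives $N=U_r$, and then part (1) gives $\M=\M(B,\F)$.

Conversely, let $(B,\F)$ be admissible and put $\M=\M(B,\F)$. This is a closed additive group containing $\Diff_B^{\le m}(A)$. By \eqref{bound}, an operator $D\in\M^{<p^n}$ has $(Dc)|_B\in U_0$ for all $c$, so it is $B$-linear. Thus $\const(\M^{<p^n})=B$ by Lemma \ref{standard}.

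For $e\in\F$, we have $(\widetilde e\,c)|_B=\widetilde e(c)e^0+ce\in U_1$, so $\widetilde e\in\M^{\le p^n}$. By \eqref{coef}, a derivation $B\to B_j$ that lies in $U_r$ belongs to $\F$. So we recover $\F$ as well.

We check that $\M$ is a bud. Let $D\in\M^{\le a}$ and $D'\in\M^{\le a'}$ with $a+a'\le m$, and let $c\in A$. By \eqref{bound},
\[
(D'c)|_B=\sum_{|\gamma|\le a'/p^n}c_\gamma e^\gamma.
\]
It suffices to show that each $D\circ c_\gamma e^\gamma$ lies in $U_r$. There are two cases.
\begin{itemize}
\item Let $\gamma=0$ or $m\ge2p^n$. Then $e^\gamma$ preserves $B$, and the term equals $(Dc_\gamma)|_B\circ e^\gamma$. It lies in $U_{\lfloor a/p^n\rfloor+|\gamma|}\subset U_r$.
\item Let $|\gamma|=1$ and $m<2p^n$. Then $a\le m-p^n<p^j\le p^n$. So $D$ is linear over $B[A^{p^j}]=B_j$, and the term equals $D(c_\gamma)e^\gamma\in U_1$.
\end{itemize}

Frames of orders less than $p^n$ come from Lemma \ref{standard}. In order $p^n$, take $(\widetilde e_i,y_i)$. If $D\in\M^{\le p^n}$ commutes with all $y_i$, then each $(Dc)|_B\in U_1$ lies in $U_0$ by \eqref{coef}. So $D$ commutes with $B\supset A^{p^n}$.
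\end{proof}

\subsection{Galois-Type Correspondence for Subalgebras}
A \textbf{framed Jacobson sequence} on $A$ is a sequence of framed modules $\F_{n+1}\subset\Der(B_n)$, stable under brackets and $p$-th powers, where $B_0=A$ and $B_{n+1}=\Ann(\F_{n+1})$. By Lemma \ref{expone} and induction, the $B_n$ form a framed tower, so the definition makes sense.

\begin{thm}\label{ringtowers}
On any ring $A$, the formulas of Theorem \ref{fields} give bijections between infinite framed towers, framed Jacobson sequences, and framed subalgebras of $\Diff(A)$.
\end{thm}

\begin{proof}
A framed Jacobson sequence gives a framed tower with $\F_{n+1}=\Der_{B_{n+1}}(B_n)$, by Lemma \ref{expone}. Conversely, in a framed tower, $\Der_{B_{n+1}}(B_n)$ is framed by the partial derivatives of the $p$-basis, and their common kernel is $B_{n+1}$.

Given a framed tower, put $\D=\bigcup_l\Diff_{B_l}(A)$. Since $B_n=B_l[A^{p^n}]$ for $l\ge n$, we have $\D^{<p^n}=\Diff^{<p^n}_{B_n}(A)$. So $\D$ is closed. By Lemma \ref{standard}, it is framed and $\const(\D^{<p^n})=B_n$.

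Given a framed subalgebra $\D$, fix its frames and apply Proposition \ref{integration} to every $\D^{\le m}$. The rings $B_n$ do not depend on $m$. Then \eqref{hyp} gives $\D^{<p^n}\subset\Diff_{B_n}(A)\subset\D$, so $\D=\bigcup\Diff_{B_n}(A)$. Finally, Lemma \ref{floor}(2) gives
\[
\D|_{B_n}\cap\Der(B_n)=\prod B_ne_i=\Der_{B_{n+1}}(B_n).\qedhere
\]
\end{proof}

\section{Power Towers on Fields}

\subsection{Frames Are Automatic}

\begin{lemma}\label{automatic}
Let $K$ be a field.
\begin{enumerate}
\item Infinite framed towers on $K$ are the same as power towers. Framed subrings of exponent at most $n$ are the same as subfields $W\supset K^{p^n}$.
\item For such $W$, a $W_j$-subspace $\F\subset\Der(W,W_j)$ is framed if and only if it is closed and no nonzero member kills $K^{p^n}$.
\item Every closed bud on $K$ is framed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A ring between $K^{p^n}$ and $K$ is a field. If $W_l=W\cdot K^{p^l}$, then $W_l=W_{l+1}(K^{p^l})$ has exponent at most one over $W_{l+1}$. A maximal subset of $K^{p^l}$ that is $p$-independent over $W_{l+1}$ is then a $p$-basis.

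For the other parts, recall that a closed subspace $S$ of a dual space $V^*$ is the full dual of $V/S^\perp$. The coordinate forms of any basis of $V/S^\perp$ are summable.

(2) Take $V=W_j\otimes_W\Omega_W$ and $S=\F$. The hypothesis says that the $dy$ with $y\in K^{p^n}$ span $V/S^\perp$. Extract a basis $(dy_i)$, and let $(e_i)$ be its coordinate forms. Conversely, a framed $\F$ is defined by the closed condition $e=\sum e(y_i)e_i$.

(3) Take $V=K\otimes K$ and $S=\M^{\le p^l}$. For $D\in S$ and $y\in K^{p^l}$, the function $[D,y]$ is the value of $D$ on $\tau(y)$. Choose $y_i\in K^{p^l}$ such that the $\tau(y_i)$ form a basis of the span of $\tau(K^{p^l})$ in $V/S^\perp$. Complete this to a basis of $V/S^\perp$. The coordinate forms $D_i$ of the $\tau(y_i)$ give a frame.
\end{proof}

\begin{proof}[Proof of Theorems \ref{fields} and \ref{buds}]
Combine Lemma \ref{automatic} with Theorems \ref{ringtowers} and \ref{ringbuds} and Proposition \ref{integration}. It remains to compare the two definitions of a Jacobson sequence. Suppose inductively that $W_0\supset\dots\supset W_n$ is framed, with $n\ge1$. Then $W_{n-1}^p=W_n^p\cdot K^{p^n}$. So a derivation of $W_n$ kills $W_{n-1}^p$ exactly when it kills $K^{p^n}$.
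\end{proof}

\begin{remark}\label{closedneeded}
If $[K:K^p]<\infty$, each $\Diff^{\le m}(K)$ is finite-dimensional, so all subalgebras are closed. Also $\D\cap\Diff_{K^{p^n}}(K)=\Diff_{W_n}(K)$. Thus Theorem \ref{fields} specializes to the correspondence of \cite{Gr}.

If $K$ has an infinite $p$-basis $(z_\lambda)$, consider the subalgebra generated by the $\partial/\partial z_\lambda$. Each of its members commutes with all but finitely many $z_\lambda$, so it does not contain $\sum\partial/\partial z_\lambda$. It is not closed, and it comes from no power tower.
\end{remark}

\subsection{Application: Critical Orders}

\begin{proof}[Proof of Corollary \ref{critical}]
Let $p^n\le m-1<p^{n+1}$. By Lemmas \ref{floor}(1) and \ref{taylor}(2), both $W=\const(\M^{<p^n})$ and $E=\M|_W\cap\Der(W,K)$ depend only on $\M^{\le p^n}$. So they do not change when we truncate an $m$-bud to order $m-1$.

Suppose that $m$ is neither $p^{n+1}$ nor $p^n+p^l$ with $l\le n$. Then Theorem \ref{buds} lists the same pairs for $m-1$ and for $m$, and truncation is the identity on pairs.

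For the remaining orders, let $K=\Fp(x_1,x_2,y)$, $u_i=x_i^{p^n}$ and $W=\Fp(u_1,u_2,y)$. The following derivations span a space $\F$ for which $(W,\F)$ is $(m-1)$-admissible.
\begin{itemize}
\item For $m=p^n+p^l$ with $l<n$, take $\partial_{u_1}+x_1^{p^l}\partial_y$. No nonzero multiple of it takes values in $W_{l+1}$.
\item For $m=2p^n$, take $\partial_{u_1}$ and $\partial_{u_2}+u_1\partial_y$. Their bracket $\partial_y$ is not in $E=K\F$.
\item For $m=p^{n+1}$, take $\partial_{u_1}+y\partial_y$. Its $p$-th power $y\partial_y$ is not in $E=K\F$.
\end{itemize}
In each case, a prolongation would contradict Lemma \ref{floor}(2) and (3).
\end{proof}

\section{Power Towers on Schemes}

\subsection{Split Symbols}
On an affine open $V\subset X$, the sections of $\Diff^{\le m}(X)$ are $\Diff^{\le m}(\cO(V))$. This holds because the sheaves of principal parts are quasi-coherent \cite[\S16.8]{EGA}.

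\begin{proof}[Proof of Theorem \ref{schemes}]
First, the condition on $\sigma_l$ is equivalent to the following one. Locally on $X$ there are finitely many sections $D_i$, $y_i=a_i^{p^l}$ that give a frame of order $p^l$ on every smaller affine open.

Indeed, suppose that $\sigma_l(\D^{\le p^l})=\mathcal Q^*$ with $\mathcal Q$ a finite locally free quotient. By Nakayama's lemma, $\mathcal Q$ locally has a basis of the form $F^{l*}da_i$. Lifting the dual basis locally gives the $D_i$. Conversely, given such a frame, the $\sigma_l(D_i)$ define a surjection from $F^{l*}\Omega_X$ onto a finite free module. Moreover, $\sigma_l(D)=\sum[D,y_i]\sigma_l(D_i)$ for every local section $D$ of $\D^{\le p^l}$.

Let $\D$ have split symbols of finite rank, and fix $n$. Work on an open set carrying such frames of orders $1,p,\ldots,p^n$. For each affine open $V$ in it, Proposition \ref{integration} applies to the bud $\D^{\le p^n}(V)$. It gives a framed tower $B_0(V)\supset\dots\supset B_n(V)$, with $p$-bases independent of $V$. These rings are cut out by the local conditions $[D_{l,i},b]=0$, so they form sheaves. On every such $V$,
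\[
B_n(V)=\const(\D^{<p^n}(V)),\qquad\D^{<p^n}(V)=\Diff^{<p^n}_{B_n(V)}(\cO(V)).
\]
Hence the globally defined sheaves $\B_n=\const(\D^{<p^n})$ form a chain as in (1), and $\D^{<p^n}=\Diff^{<p^n}_{\B_n}(X)$.

Conversely, take a chain as in (1), and put $\D=\bigcup\Diff_{\B_l}(X)$. We have $\B_n=\B_l[\cO_X^{p^n}]$ for $l\ge n$, so again $\D^{<p^n}=\Diff^{<p^n}_{\B_n}(X)$. The local $p$-bases define the $\partial_\lambda$ as maps of sheaves. Lemma \ref{standard} then shows that $\D$ has local finite frames, and that $\const(\D^{<p^n})=\B_n$. The two constructions are therefore inverse to each other.
\end{proof}

\begin{remark}
Locally, $\B_n$ is the common kernel of finitely many $\cO_X^{p^n}$-linear maps $\partial_\lambda$. So it is a quasi-coherent subalgebra of $F^n_*\cO_X$. Thus $Y_n=(|X|,\B_n)$ is a scheme, and $X\to Y_1\to Y_2\to\cdots$ are finite locally free purely inseparable morphisms.
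\end{remark}

\subsection{Saturated Subalgebras}

\begin{prop}\label{saturated}
\leavevmode
\begin{enumerate}
\item Let $X$ be an integral scheme over a ring $k$, with $\Omega_{X/k}$ of finite type. Then saturated quasi-coherent subalgebras of $\Diff_k(X)$ are in bijection with power towers on $K(X)$ whose members contain the image of $k$.
\item Let $A$ be a normal Noetherian domain with fraction field $K\ne A$. The map
\[
W_\bullet\mapsto\Diff(A)\cap\bigcup_n\Diff_{W_n}(K)
\]
on power towers is injective if and only if $A$ is finite over $A^p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We follow the saturation argument of \cite{Gr}. The sheaves of principal parts of $X/k$ have finite type. Over a domain, the dual of a finitely generated module commutes with localization. So $\Diff_k^{\le m}(X)$ is quasi-coherent and torsion-free, with finite-dimensional generic fibre $\Diff_k^{\le m}(K(X))$. Hence saturated subalgebras correspond to subalgebras of $\Diff_k(K(X))$, and all of these are closed. Now apply Theorem \ref{fields}. The subalgebra is $k$-linear exactly when every $W_n$ contains the image of $k$.

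(2) If $A$ is finite over $A^p$, use (1) with $k=\Fp$. Conversely, assume that the map is injective.

Suppose that $[K:K^p]=\infty$. Choose a $p$-basis of $K$ inside $A$, distinct members $z_0,z_1,\ldots$ of it, and a nonzero non-unit $t\in A$. Define a derivation $e$ by $e(z_i)=t^{-pi}$, and by zero on the rest of the basis. Then $e^p=0$ and $e(z_0)=1$, so $W=\ker e$ has $\Der_W(K)=Ke$ by Lemma \ref{expone}. A $W$-linear operator of positive order preserving $A$ would give, by commutators, a nonzero derivation $ce$ of $A$. But then $c\in\bigcap t^{pi}A=0$. So the towers of $W$ and of $K$ have the same image, a contradiction.

Thus $[K:K^p]<\infty$, and $\End_{K^p}(K)=\Diff_{K^p}(K)$ by Lemma \ref{expone}. Its subalgebra $K\cdot\Diff_{A^p}(A)$ has the same intersection with $\Diff(A)$. By Theorem \ref{fields} and injectivity, the two algebras are equal. So a projection $\pi\colon K\to K^p$ has a nonzero multiple $\phi=c^p\pi$ that maps $A$ into $A\cap K^p=A^p$. We finish as Datta and Smith do \cite{DS}. If $a_1,\ldots,a_d\in A$ is a basis of $K$ over $K^p$, then $a\mapsto(\phi(a_ia))_i$ embeds $A$ into a finite free module over the Noetherian ring $A^p$.
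\end{proof}

\subsection{A Subalgebra with No Flat Quotient}
The vector fields below are modelled on Winkelmann's free action of the additive group on $\mathbb C^5$ \cite{Wi}. We link infinitely many of them in a chain.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $k=\Fp(x_i,u_i,v_i,w_i:\ i\ge0)$ and $A=k[s,t]_{(s,t)}$, with fraction field $K$. Put $s_i=s^{3^i}$, $t_i=t^{3^i}$ and $\mathfrak a_i=(s_i,t_i)A$, so that $\mathfrak a_{i+1}\subset\mathfrak a_i^3$. Define derivations of $A$ by
\begin{gather*}
X_i=\partial_{u_i},\qquad Y_i=\partial_{w_i}-w_i\partial_{x_i},\qquad Z_i=\partial_{v_i}+u_i\partial_{x_i},\\
e_i=\partial_{x_{i+1}}+s_i^2X_i+s_it_iY_i+t_i^2Z_i.
\end{gather*}
The family $(e_i)$ is summable. The nonzero values of $e_i$ on the variables are $1$, $s_i^2$, $s_it_i$, $t_i^2$ and $t_i^2u_i-s_it_iw_i$. Every $e_l$ kills these values. So the $e_i$ commute, and $e_i^p=0$. Let $W\subset K$ be their common kernel, and put $B=A\cap W$ and $\D=\Diff_B(A)$.

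\textbf{Step 1: the symbols are split.} We have $e_l(u_i/s_i^2)=\delta_{li}$. So Lemma \ref{expone} gives $\Der_W(K)=\prod Ke_i$. The forms
\[
\omega_i=dx_{i+1}-u_{i+1}\,dv_{i+1}+w_{i+1}\,dw_{i+1}\in\Omega_A
\]
satisfy $\omega_i(e_l)=\delta_{il}$. Hence the $e_i$ define a surjection $\Omega_A\to\bigoplus_iA$. As $W$ is the fraction field of $B$, we also get $\Der_B(A)=\prod Ae_i$. This is the dual of that free quotient, and it equals $\sigma_0(\D^{\le1})$. For $l\ge1$, the symbols $\sigma_l$ vanish on $\D^{\le p^l}$, because $B\supset A^p$. Since all $e_i$ lie in $\D^{<p}$, we have $\const(\D^{<p})=B$.

\textbf{Step 2: $A$ is not flat over $B$.} Suppose that it is. The extension is integral, so it is faithfully flat. The elements $s$, $t$ and $tu_0-sw_0$ lie in $B$. By faithful flatness, $tu_0-sw_0=tb-sb'$ with $b,b'\in B$. Then $u_0-b=sh$ for some $h\in A$, and
\[
e_0(h)=s,\qquad e_i(h)=0\quad\text{for }i\ge1.
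\]

We claim that $\partial_{x_i}h\in\mathfrak a_i$ for all $i\ge1$. This holds for large $i$, since $h$ involves finitely many variables. Suppose that it holds for $i+1$. Then $e_i(h)=0$ gives
\[
s_i^2X_i(h)+s_it_iY_i(h)+t_i^2Z_i(h)\in\mathfrak a_{i+1}\subset\mathfrak a_i^3.
\]
As $s_i,t_i$ is a regular sequence, $\mathfrak a_i^2/\mathfrak a_i^3$ is free over $A/\mathfrak a_i$ on $s_i^2,s_it_i,t_i^2$. So $X_i(h)$ and $Z_i(h)$ lie in $\mathfrak a_i$. Both $X_i$ and $Z_i$ preserve $\mathfrak a_i$, and $[X_i,Z_i]=\partial_{x_i}$. This proves the claim by descending induction.

Consequently, $s=e_0(h)\in\mathfrak a_1+\mathfrak a_0^2=(s,t)^2$, which is absurd.
\end{proof}

\begin{question}
In infinite rank, frames are automatic on fields, while split symbols do not even give flatness in dimension two. We have not settled the case in between. On a one-dimensional Noetherian local ring, let $\D$ be a closed subalgebra whose symbol modules are duals of free quotients. Must $\D$ be framed?
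\end{question}

\end{document}
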